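\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\kbar{\bar{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Dimension-free matrix tail inequalities from Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the dimension-free tail inequality
of Hsu, Kakade, and Zhang for sums of random matrices.
One application of Cauchy's theorem to a scalar function takes the place of
Lieb's concavity theorem.
The subgaussian and Bernstein bounds follow with their original hypotheses
and constants, and the argument applies directly in infinite dimensions.
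\end{abstract}

\section{Introduction}

\citet{HKZ11} showed that the largest eigenvalue of a sum of random matrices
obeys an exponential tail bound whose prefactor is a trace rather than the
dimension.
Their main result is a generic inequality for arbitrarily dependent
summands, from which they deduce subgaussian and Bernstein bounds.
The difficulty in proving it is that the exponential of a sum of matrices
does not factor.
Following \citet{Tropp11,Tropp12a}, they handle this by citing the theorem
of \citet{Lieb73} that $M \mapsto \tr\exp(H + \log M)$ is concave.

Lieb's theorem remains the standard tool for this purpose \citep{Tropp26}.
It underlies the sharper Bernstein bounds of \citet{Minsker17},
\citet[Chapter 7]{Tropp15}, and \citet{MR26}.
Its usual proof combines a variational formula with the joint convexity of
quantum relative entropy \citep{Tropp12b}.
Joint convexity is in turn derived from the operator concavity of the
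logarithm, the operator Jensen inequality, and matrix perspectives of
Kronecker products \citep[Chapter 8]{Tropp15}.
Infinite dimensions are then reached by finite-rank approximation.
Other methods avoid Lieb's theorem
\citep[\emph{e.g.},][]{AW02,Oliveira09,MJCFT14}, but to our knowledge they
do not give the generic inequality.

In this note, we prove the generic inequality with none of these tools.
We replace the exponential of the sum by a product of exponentials with a
complex parameter $z$.
On the line $\re z = 0$ the product preserves length, on the line
$\re z = 1/2$ it preserves expected squared length, and its derivative at
the origin is the sum that we want to bound.
Shifting a contour from one line to the other connects these three facts.
The closest earlier work is the multivariate Golden-Thompson inequality of
\citet{SBT17}, from which we take the use of complex products and the
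averaging density; \citet{GLSS18} applied a variant of it to matrix tail
bounds for expander walks.
Those papers rely on interpolation of Schatten norms and the Lie-Trotter
formula, neither of which is needed here.

\section{Preliminaries}

Throughout, $X_1,\dotsc,X_n$ are random real symmetric or complex Hermitian
matrices, acting on complex vectors, and $X_j$ is determined by random
variables $\xi_1,\dotsc,\xi_j$.
We write $\E_j$ for conditional expectation given $\xi_1,\dotsc,\xi_{j-1}$,
and put
\[
L_j(\eta) := \log \E_j\bigl[\exp(\eta X_j)\bigr],
\qquad
\lambda_{\max}(H) := \sup_{\|u\|=1} u^* H u .
\]
The expectations that appear in a statement are assumed to exist.

The matrices may be infinite.
In that case $X_j$ and $L_j(\eta)$ are understood to be almost surely
bounded operators on $\ell^2$, and expectations are defined through
quadratic forms.
Thus, for $M \succeq 0$, we have $w^*\E_j[M]w = \E_j[w^*Mw]$ whenever $w$ is
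determined by $\xi_1,\dotsc,\xi_{j-1}$.
Every matrix whose trace we take turns out to be positive semidefinite, so
its trace is defined in $[0,\infty]$ and commutes with expectation by
Tonelli's theorem.

We need one deterministic lemma.
It involves the probability density
\[
\beta(y) := \frac{\pi}{2\cosh^2(\pi y)}, \qquad y \in \R .
\]

\begin{lemma} \label{lemma:contour}
Let $H_1,\dotsc,H_m$ be Hermitian, and define
\[
F(z) := e^{zH_m} \dotsm e^{zH_1},
\qquad
W := \int_\R F(\tfrac12+\ii y)^* F(\tfrac12+\ii y) \, \beta(y) \, dy .
\]
Then $\exp\bigl(u^*(H_1+\dotsb+H_m)u\bigr) \leq u^*Wu$ for every unit vector
$u$.
\end{lemma}

\begin{proof}
Let $a := u^*(H_1+\dotsb+H_m)u$ and
$f(z) := \bigl(e^{-az} \, u^*F(z)u\bigr)^2$.
This function is entire.
It is bounded on the strip $0 \leq \re z \leq 1/2$, where
$\|e^{zH_j}\| \leq e^{\|H_j\|/2}$.
Since $F(0) = I$, $F'(0) = H_1+\dotsb+H_m$, and $F(\ii y)$ is unitary for
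real $y$, we have
\[
f(0) = 1, \qquad f'(0) = 0, \qquad |f(\ii y)| \leq 1 .
\]
The only zero of $\sin^2(\pi z)$ in the strip is the double zero at the
origin.
Hence $(f(z)-1)/\sin^2(\pi z)$ is holomorphic on the closed strip, and it
decays exponentially there as $|\im z| \to \infty$.
By Cauchy's theorem, its integrals along the two edges are equal.
As $\sin(\pi(\frac12+\ii y)) = \cosh(\pi y)$ and
$\sin(\pi \ii y) = \ii\sinh(\pi y)$, this says that
\[
\int_\R \frac{f(\frac12+\ii y) - 1}{\cosh^2(\pi y)} \, dy
= \int_\R \frac{1 - f(\ii y)}{\sinh^2(\pi y)} \, dy .
\]
The right-hand side has non-negative real part, and therefore
\[
1 \leq \int_\R \re f(\tfrac12+\ii y) \, \beta(y) \, dy
\leq e^{-a} \int_\R \bigl\|F(\tfrac12+\ii y)u\bigr\|^2 \beta(y) \, dy
= e^{-a} \, u^*Wu .
\qedhere
\]
\end{proof}

\section{Tail inequalities for sums of random matrices}

\subsection{The generic inequality}

We begin with the main theorem, which assumes neither independence nor
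centering.

\begin{theorem}[{\citealp[Theorem 2]{HKZ11}}] \label{theorem:generic}
Let $\eta \in \R$ and
$A := \sum_{j=1}^n \bigl(\eta X_j - L_j(\eta)\bigr)$.
For every $t > 0$,
\[
\Pr\bigl[\lambda_{\max}(A) > t\bigr]
\leq \frac{\tr(\E[-A])}{e^t - t - 1} .
\]
\end{theorem}

\begin{proof}
Write $L_j := L_j(\eta)$, and define
\[
F_0(z) := I, \qquad F_j(z) := e^{z\eta X_j} e^{-zL_j} F_{j-1}(z) .
\]
Fix a vector $v$ and a number $z$ with $\re z = 1/2$, so that
$(e^{zH})^* e^{zH} = e^H$ for every Hermitian $H$.
The vector $w := e^{-zL_j}F_{j-1}(z)v$ is determined by
$\xi_1,\dotsc,\xi_{j-1}$, and hence
\begin{equation} \label{eq:isometry}
\E_j\bigl[\|F_j(z)v\|^2\bigr]
= \E_j\bigl[w^* e^{\eta X_j} w\bigr]
= w^* e^{L_j} w
= \|F_{j-1}(z)v\|^2 .
\end{equation}
It follows that $\E[\|F_n(z)v\|^2] = \|v\|^2$.
Let $W$ be the matrix that Lemma~\ref{lemma:contour} associates with the
product $F_n$, whose exponents sum to $A$.
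Averaging over $z = \frac12 + \ii y$ with density $\beta$ gives $\E[W] = I$.

Now let $D := W - I - A$ and $g(x) := e^x - x - 1$.
By Lemma~\ref{lemma:contour}, every unit vector $u$ satisfies
\begin{equation} \label{eq:positive}
u^*Du \geq g(u^*Au) \geq 0 ,
\end{equation}
so $D \succeq 0$.
If $\lambda_{\max}(A) > t$, then $u^*Au > t$ for some unit vector $u$, and
$\tr(D) \geq u^*Du \geq g(t)$ because $g$ increases on $[0,\infty)$.
Since $\E[\tr(D)] = \tr(\E[D]) = \tr(\E[-A])$, Markov's inequality finishes
the proof.
\end{proof}

\subsection{The subgaussian and Bernstein bounds}

The other two theorems of \citet{HKZ11} follow from
Theorem~\ref{theorem:generic} by the same estimates as in their paper.
We include the deductions so that the account is complete.

Suppose that $\E_j[X_j] = 0$ for all $j$.
Fix $\eta > 0$ and let $L := \sum_{j=1}^n L_j(\eta)$.
Then $\E[-A] = \E[L]$, and $L \succeq 0$ because
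$\E_j[e^{\eta X_j}] \succeq \E_j[I + \eta X_j] = I$.
If $s > 0$ and $\kbar > 0$ are constants such that
\begin{equation} \label{eq:conditions}
L \preceq sI \quad \text{almost surely}
\qquad \text{and} \qquad
\E[\tr(L)] \leq \kbar s ,
\end{equation}
then $\eta\sum_{j=1}^n X_j \preceq A + sI$, so Theorem~\ref{theorem:generic}
gives
\begin{equation} \label{eq:centered}
\Pr\Biggl[ \lambda_{\max}\Biggl(\frac1n\sum_{j=1}^n X_j\Biggr)
> \frac{s+t}{n\eta} \Biggr]
\leq \frac{\kbar s}{e^t - t - 1} .
\end{equation}
In each case it remains to choose $\eta$ and $s$.

\begin{theorem}[{Subgaussian bound; \citealp[Theorem 3]{HKZ11}}]
\label{theorem:subgaussian}
Let $\bar\sigma, \kbar > 0$.
Suppose that $\E_j[X_j] = 0$ for all $j$, and that for all $\eta > 0$,
almost surely,
\[
\lambda_{\max}\Biggl(\frac1n\sum_{j=1}^n L_j(\eta)\Biggr)
\leq \frac{\eta^2\bar\sigma^2}{2},
\qquad
\E\Biggl[\tr\Biggl(\frac1n\sum_{j=1}^n L_j(\eta)\Biggr)\Biggr]
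\leq \frac{\eta^2\bar\sigma^2\kbar}{2} .
\]
Then for every $t > 0$,
\[
\Pr\Biggl[ \lambda_{\max}\Biggl(\frac1n\sum_{j=1}^n X_j\Biggr)
> \sqrt{\frac{2\bar\sigma^2t}{n}} \Biggr]
\leq \frac{\kbar t}{e^t - t - 1} .
\]
\end{theorem}

\begin{proof}
With $\eta := \sqrt{2t/(n\bar\sigma^2)}$, the
conditions~\eqref{eq:conditions} hold for $s := t$.
Apply~\eqref{eq:centered}.
\end{proof}

\begin{theorem}[{Bernstein bound; \citealp[Theorem 4]{HKZ11}}]
\label{theorem:bernstein}
Let $\bar b, \bar\sigma, \kbar > 0$.
Suppose that, almost surely, $\E_j[X_j] = 0$ and
$\lambda_{\max}(X_j) \leq \bar b$ for all $j$, and
\[
\lambda_{\max}\Biggl(\frac1n\sum_{j=1}^n \E_j[X_j^2]\Biggr)
\leq \bar\sigma^2,
\qquad
\E\Biggl[\tr\Biggl(\frac1n\sum_{j=1}^n \E_j[X_j^2]\Biggr)\Biggr]
\leq \bar\sigma^2\kbar .
\]
Then for every $t > 0$,
\[
\Pr\Biggl[ \lambda_{\max}\Biggl(\frac1n\sum_{j=1}^n X_j\Biggr)
> \sqrt{\frac{2\bar\sigma^2t}{n}} + \frac{\bar bt}{3n} \Biggr]
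\leq \frac{\kbar t}{e^t - t - 1} .
\]
\end{theorem}

\begin{proof}
Let $0 < \eta < 3/\bar b$ and $c := \eta^2/(2(1-\eta\bar b/3))$.
The function $(e^x-x-1)/x^2 = \int_0^1 (1-r)e^{rx}\,dr$ is increasing on
$\R$, and it is at most $1/(2(1-x/3))$ for $0 < x < 3$ because
$(\ell+2)! \geq 2\cdot 3^\ell$ for all integers $\ell \geq 0$.
Thus $e^{\eta x} \leq 1 + \eta x + cx^2$ for all $x \leq \bar b$.
Applying this on the spectrum of $X_j$, and $\log x \leq x - 1$ on the
spectrum of $\E_j[e^{\eta X_j}]$, we get
\[
L_j(\eta) \preceq \E_j\bigl[e^{\eta X_j}\bigr] - I
\preceq c \, \E_j[X_j^2] .
\]
So~\eqref{eq:conditions} holds with $s := cn\bar\sigma^2$.
Now put $\alpha := \sqrt{2t/(n\bar\sigma^2)}$ and
$\rho := 1 + \alpha\bar b/3$, and choose $\eta := \alpha/\rho$.
Then $1 - \eta\bar b/3 = 1/\rho > 0$, which gives
\[
s = \frac{t}{\rho} \leq t
\qquad \text{and} \qquad
\frac{s+t}{n\eta} = \frac{(1+\rho)t}{n\alpha}
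= \sqrt{\frac{2\bar\sigma^2t}{n}} + \frac{\bar bt}{3n} .
\]
The bound now follows from~\eqref{eq:centered}.
\end{proof}

\subsection{Discussion}

The function $g$ and the final use of Markov's inequality in
Theorem~\ref{theorem:generic} are due to \citet{HKZ11}.
They work with the matrix $\exp(A) - I - A$.
Its positivity is obvious, and they bound its expected trace with Lieb's
theorem.
We work with $W - I - A$, whose expectation is given exactly
by~\eqref{eq:isometry}, and whose positivity can be checked one vector at a
time.
This makes the problem a scalar one.
It also explains why infinite dimensions need no approximation: the identity
matrix cancels before any trace is taken.

Lemma~\ref{lemma:contour} is a one-vector counterpart of the inequality of
\citet[Corollary 3.3]{SBT17}, and $\beta$ is a rescaling of their density
$\beta_0$.
In finite dimensions, summing the lemma over an eigenbasis of
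$H_1+\dotsb+H_m$ gives $\tr\exp(H_1+\dotsb+H_m) \leq \tr(W)$.
This is their inequality for the Frobenius norm, weakened by Jensen's
inequality.
Their proof starts from Hirschman's refinement of the three-lines theorem,
extends it to Schatten norms by duality, deduces a multivariate
Araki-Lieb-Thirring inequality, and takes a Lie-Trotter limit
\citep[see also][]{HKT17}.
Two choices remove these steps.
Working at the boundary point $z = 0$ replaces the limit by the product rule
for $F'(0)$.
Multiplying by $e^{-az}$ creates a double zero, so that Cauchy's theorem can
be applied without taking the logarithm of $|f|$.

Complex analysis has a longer history in this subject, going back to
\citet{Lieb73} and \citet{Epstein73}.
Also, the factors $e^{z\eta X_j}e^{-zL_j}$ have the form $M^z(\E M)^{-z}$,
familiar from the rotated recovery maps of quantum information theory
\citep{Wilde15}.
What this note contributes is the direct proof of Lemma~\ref{lemma:contour}
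and its combination with~\eqref{eq:isometry} to give a tail bound.

\subsection{Examples}

Two further known results follow by starting the product from
$F_0(z) := e^{zK}$, where $K$ is a constant Hermitian matrix.
The exponents then sum to $K + A$, and~\eqref{eq:isometry} gives
$\E[W] = e^K$.

\subsubsection{Independent summands}

For independent summands, the factor $t$ in the tail can be removed
\citep{Minsker17}.
The first example does this with the constant of \citet{MR26}, using their
device of adding a constant before applying Markov's inequality.

\begin{example}
Let the $X_j$ be independent with mean zero, and take $\xi_j := X_j$, so
that $L$ is constant.
Assume~\eqref{eq:conditions} with $\kbar \geq 1$.
Let $S := \sum_{j=1}^n X_j$ and $K := L$, so that $K + A = \eta S$.
Then $D := W - I - \eta S$ satisfies~\eqref{eq:positive} with $\eta S$ in
place of $A$.
Since $e^x - 1 \leq (e^s-1)x/s$ on $[0,s]$,
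\[
\E[1 + \tr(D)] = 1 + \tr(e^L - I)
\leq 1 + \kbar(e^s - 1) \leq \kbar e^s .
\]
If $\lambda_{\max}(\eta S) > r := s + t$, then
$1 + \tr(D) \geq e^r - r \geq (1 - 1/e)e^r$.
By Markov's inequality, the right-hand sides of~\eqref{eq:centered} and of
Theorems~\ref{theorem:subgaussian} and~\ref{theorem:bernstein} can in this
case be replaced by $\frac{e}{e-1}\kbar e^{-t}$.
\end{example}

\subsubsection{Lieb's concavity theorem}

The second example recovers the theorem on which the original proof rests.

\begin{example}
In finite dimensions, let $H$ be a constant Hermitian matrix, and let $M$ be
a random positive definite matrix with finitely many values.
Take $n := 1$, $\eta := 1$, $X_1 := \log M$, and $K := H + \log\E[M]$, so
that $K + A = H + \log M$.
Summing Lemma~\ref{lemma:contour} over an eigenbasis of this matrix and
taking expectations gives
\[
\E\bigl[\tr\exp(H + \log M)\bigr]
\leq \E[\tr(W)]
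= \tr\exp\bigl(H + \log\E[M]\bigr) .
\]
That is, $M \mapsto \tr\exp(H + \log M)$ is concave.
\end{example}

\end{document}
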